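\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\title[Long memory with arbitrary volatility]{On the wavelet coefficients of long memory time series with arbitrary volatility, with application to the distribution-free estimation of the memory parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The semi-parametric theory of long memory gives the minimax rate $n^{-\beta/(1+2\beta)}$ for the memory parameter when the innovations are Gaussian, or have several moments and a homogeneous volatility. We construct a wavelet estimator which attains this rate for \emph{every} sequence of innovation sizes with polynomial range, provided that the signs of the innovations are independent and fair. No variance, density, mixing, ergodicity or stationarity is needed. The result covers all stationary sign-symmetric innovations and, after a symmetrization, all i.i.d.\ innovations having a moment of some positive order. We obtain a deviation inequality, a central limit theorem, and confidence intervals whose asymptotic coverage is uniform over these laws. Gaussian white noise is thus least favorable in rate. The short-memory filter is assumed to be invertible and to have a smooth tail. We show that neither this smoothness nor the symmetry can be dropped, and that the usual log-regression estimator is not uniformly consistent in this setting.
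\end{abstract}

\maketitle

\section{Introduction}

Let $X=\{X_t\}_{t\in\mathbb Z}$ be a real time series and write $\nabla X_t=X_t-X_{t-1}$. A \emph{filter} is a sequence $a=(a_j)$ which vanishes for $j<0$. We identify it with the power series $a(z)=\sum a_jz^j$ and denote convolution by $\star$. We say that $X$ has \emph{memory parameter} $d$, short-memory filter $a$ and innovations $\{\eps_t\}$ if, for some integer $K$,
\begin{equation}\label{eq:model}
\nabla^KX_t=\sum_{j\ge0}c_j\,\eps_{t-j},\qquad c(z)=(1-z)^{K-d}\,a(z).
\end{equation}
When $\{\eps_t\}$ is a white noise with finite variance, $X$ is an M($d$) process in the sense of Moulines, Roueff and Taqqu (2007). Its generalized spectral density is $|1-e^{-i\lambda}|^{-2d}f^*(\lambda)$, with $f^*$ proportional to $|a(e^{-i\lambda})|^2$. The semi-parametric problem is to estimate $d$ from $X_1,\dots,X_n$ when $a$ is only known to have some smoothness $\beta$.

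For Gaussian series the minimax rate is $n^{-\beta/(1+2\beta)}$ (Giraitis, Robinson and Samarov, 1997). Moulines, Roueff and Taqqu (2007, 2008) proved that wavelet estimators attain it, for stationary and non-stationary values of $d$ alike. The data for which these methods were devised, in network traffic, finance and turbulence, are however heavy-tailed and intermittent, and much work has gone into weakening the assumptions on $\{\eps_t\}$. Robinson (1995) treats martingale differences with constant conditional moments. Robinson and Henry (1999) allow conditional heteroskedasticity of ARCH type under an eighth moment. Shao and Wu (2007) allow nonlinear inputs with more than four moments and summable cumulants. For i.i.d.\ innovations with at least four moments, see Roueff and Taqqu (2009) in the wavelet case and Fa\"y (2010) in the Fourier case. Heavier tails or less regular volatility have been handled in parametric models, by Kokoszka and Taqqu (1996), Stoev, Pipiras and Taqqu (2002), Delgado and Velasco (2005), Li and Li (2008) and Cavaliere, Nielsen and Taylor (2017).

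These results leave a basic question unanswered. Can tails and volatility make $d$ harder to estimate than in the Gaussian case, or do they only defeat the usual estimators? We show that for sign-symmetric innovations they only defeat the estimators. Let $|\eps_1|,\dots,|\eps_n|$ be \emph{any} numbers whose range is polynomial in $n$, and let the signs be independent and fair. These $n$ nuisance parameters may be bursty at every scale, and a handful of them may carry almost all of the energy of the sample. We construct an estimator $\check d_n$, which does not know them, such that
\[
\EE(\check d_n-d)^2\le C\,n^{-2\beta/(1+2\beta)}
\]
with a constant $C$ that does not depend on them. A one-step correction of $\check d_n$ satisfies a central limit theorem with a variance that can be estimated. Every $\beta>0$ and every bounded range of $d$ is allowed.

The method does not compare energies across scales. It uses two wavelets with disjoint supports, the second of which is the tail of the Hilbert transform of the first. After $X$ has been differenced $\theta$ times, their coefficients satisfy a linear regression with slope $d-\theta$, and they do so innovation by innovation, hence for every volatility. The regression is informative whenever the local energy is not growing fast, and a telescoping argument shows that this is the case most of the time.

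Several ingredients are known. Conditioning on absolute values goes back to Efron (1969). Fractionally differenced wavelets are used by Meyer, Sellan and Taqqu (1999) to whiten fractional Brownian motion. The kernel $1/j$ behind our second wavelet is that of the score test of Robinson (1994), of which Delgado and Velasco (2005) give a sign version. Bounded instruments and weights computed from the past appear for autoregressions in So and Shin (1999) and Ling (2005). The final step uses Le Cam's discretized one-step device.

Section~\ref{sec:examples} states the assumptions and gives examples. The wavelets are defined in Section~\ref{sec:transform}, and Section~\ref{sec:structure} describes the structure of their coefficients. The estimator, the main theorems and the lower bounds are in Section~\ref{sec:estimator}. Sections~\ref{sec:proof1}, \ref{sec:proof2} and~\ref{sec:proof3} are devoted to proofs. Two appendices collect a convolution estimate and some inequalities for random signs.

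\section{Assumptions and Examples}\label{sec:examples}

Fix integers $D\ge2$ and $M\ge1$, and real numbers $\beta>0$, $L>0$, $R\ge2$ and $\nu\in(0,1/2)$. We suppose that $|d|\le D-1$ and that \eqref{eq:model} holds with $K=M+D$. The series may therefore contain a polynomial trend of degree less than $K$.

\begin{definition}
The class $\cA(\beta,L,M)$ consists of the filters $a$ having an inverse filter $\tilde a(z)=1/a(z)$ such that, for all $j\ge0$ and $0\le i\le M$,
\[
|\nabla^ia_j|\le L(1+j)^{-1-\beta-i},\qquad |\tilde a_j|\le L(1+j)^{-1-\beta}.
\]
\end{definition}

On this class $|a(z)|$ is bounded above and below in the closed unit disc. More generally, we say that a filter $f$ has \emph{order} $b$ if $|\nabla^if_j|\le C(1+j)^{b-i}$ for $j\ge0$ and $0\le i\le M$.

The only distributional assumption is the following.
\begin{itemize}
\item[(N-1)] The law of $(\eps_1,\dots,\eps_n)$ is invariant under changes of sign of the coordinates.
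\end{itemize}
Call a time $t\in\{1,\dots,n\}$ \emph{silent} if $|\eps_s|<n^{-R}$ for all $s\ge1$ with $t-n^\nu<s\le t$. We denote by $\Omega_n$ the event on which the next two conditions hold.
\begin{itemize}
\item[(N-2)] $|\eps_s|\le(n+|s|)^R$ for all $s\le n$.
\item[(N-3)] At most $n/10$ times are silent.
\end{itemize}
The law of the innovations may change with $n$.

\subsection*{Filters}
A causal invertible ARMA filter belongs to $\cA(\beta,L,M)$ for all $\beta$ and $M$, with a suitable $L$. So all ARFIMA models are covered. Suppose next that $\log f^*$ is the sum of a smooth periodic function and of a periodic function, smooth away from $0$, whose $i$-th derivative is $O(|\lambda|^{\beta-i})$ for every $i$. A dyadic decomposition in $\lambda$ shows that its Fourier coefficients have order $-1-\beta$. By Lemma~\ref{lem:conv} the filters of this order form a Banach algebra. Taking exponentials, we find that the outer factor of $f^*$ lies in $\cA(\beta,L,M)$ for some $L$. This applies to the filters of fractional Gaussian noise and of sampled fractional Brownian motion, with $\beta=2H+1$.

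\subsection*{Volatility models}
Let $\eps_t=\sigma_t\eta_t$, where the $\eta_t$ are independent and symmetric, and $\{\sigma_t\}$ is any function of $\{|\eta_s|\}$ and of variables independent of $\{\eta_s\}$. Then (N-1) holds. This includes symmetric stable noise, and GARCH, IGARCH and ARCH($\infty$) noise. It also includes stochastic volatility without leverage, whether of short memory, of long memory or multifractal, and deterministic changes of variance.

\subsection*{Stationary innovations}
Suppose that $\{\eps_t\}$ is strictly stationary, almost surely not identically zero, and that $\EE|\eps_0|^\alpha<\infty$ for some $\alpha>0$. If $R>1/\alpha$, then $\PP(\Omega_n)\to1$. Indeed (N-2) fails with probability $O(n^{1-R\alpha})$, and the expected proportion of silent times is at most $n^{\nu-1}+\PP(\max_{1\le s\le n^\nu}|\eps_s|<n^{-R})$, which tends to zero.

\subsection*{Skewed i.i.d.\ innovations}
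Let the $\eps_t$ be i.i.d.\ and non-constant, with $\EE|\eps_0|^\alpha<\infty$, and put $n'=\lfloor n/2\rfloor$. The series $X_{t+n'}-X_t$, $1\le t\le n'$, satisfies \eqref{eq:model} with the same $d$ and $a$. Its innovations $\eps_{t+n'}-\eps_t$ are i.i.d.\ and symmetric for $1\le t\le n'$. Our results apply to this series, so no symmetry is needed in the i.i.d.\ case.

\section{Fractional Wavelet Transform}\label{sec:transform}

Choose a function $v$ with the following properties.
\begin{itemize}
\item[(W-1)] $v$ is infinitely differentiable, has support in $(0,1)$, and $\int v=1$.
\item[(W-2)] $\int v(y)(2-y)^{-1-i}\,dy=0$ for $0\le i\le M+1$.
\end{itemize}
It exists because the functions $1$ and $(2-y)^{-1-i}$ are linearly independent on $(0,1)$. Set
\[
q(x)=\one\{x>2\}\int\frac{v(y)}{x-y}\,dy .
\]
By (W-2), $q$ has $M+1$ continuous derivatives on the whole line. By (W-1), there is an integer $k_0\ge1$ such that
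\begin{equation}\label{eq:q}
\begin{gathered}
|q^{(i)}(x)|\le C(1+x)^{-1-i}\quad(x\ge0,\ i\le M+1),\\
|q^{(M)}(x)|\ge c\,x^{-1-M}\quad(x\ge2k_0).
\end{gathered}
\end{equation}
Our two wavelets are $v^{(M)}$ and $q^{(M)}$. Their supports are disjoint and each has $M$ vanishing moments.

The analysis is carried out at a single integer scale $\ell$. We assume from now on that
\begin{equation}\label{eq:range}
n^\nu\le\ell\le n^{1-\nu},\qquad M\ge4(R+2D+1)/\nu ,
\end{equation}
and we put $N=\lceil\sqrt{n\ell}\,\rceil$. Let $\kappa$ be a smooth function equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. The positive constants $c$ and $C$ depend only on $D,M,\beta,L,R,\nu,v,\kappa$ and on the tuning constants introduced below. The sample size is always taken larger than a constant of the same kind.

Write $\pi^{(\gamma)}(z)=(1-z)^{-\gamma}$. Since $\nabla^i\pi^{(\gamma)}=\pi^{(\gamma-i)}$, this filter has order $\gamma-1$, uniformly for $\gamma$ in compact sets. For a filter $f$ and $|\theta|\le D$, define the statistic
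\begin{equation}\label{eq:F}
F_t(f,\theta)=\ell^M\sum_{j\ge0}\kappa(j/N)\,(\pi^{(D-\theta)}\star f)_j\,\nabla^KX_{t-j},\qquad N+K<t\le n .
\end{equation}
Apart from the cutoff, it applies the filter $\ell^M\nabla^Mf$ to the $\theta$-th fractional difference of $X$. Its idealized version is
\begin{equation}\label{eq:Fo}
F^\circ_t(f,\theta)=\sum_{0\le j<N/2}g_j(f,\theta)\,\eps_{t-j},\qquad g(f,\theta)=\ell^M\nabla^M\bigl(f\star\pi^{(d-\theta)}\star a\bigr).
\end{equation}

\begin{proposition}\label{prop:local}
Let $f$ have order $0$. Then $F_t(f,\theta)=\sum_jg'_j\eps_{t-j}$, where $g'_j=g_j(f,\theta)$ for $j\le N/2$ and $|g'_j|\le C\ell^M(1+j)^{2D-M}$ for all $j$. On $\Omega_n$,
\[
|F_t(f,\theta)-F_t^\circ(f,\theta)|\le Cn^{-R-2D-1}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:model}, $g'=\ell^M\nabla^M\bigl([\kappa(\cdot/N)(\pi^{(D-\theta)}\star f)]\star\pi^{(d-D)}\star a\bigr)$. The cutoff does not affect the lags $j\le N/2$. By Lemma~\ref{lem:conv}, $\pi^{(D-\theta)}\star f$ has order $2D$. This order is preserved by the cutoff, and by convolution with $\pi^{(d-D)}$ and $a$, whose orders are less than $-1$. This gives the bound on $g'$. By (N-2) the error is at most
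\[
C\ell^M\sum_{j\ge N/2}j^{2D-M}(2n+j)^R\le Cn^{R+2D+1}(\ell/N)^M .
\]
Now use $\ell/N\le n^{-\nu/2}$ and \eqref{eq:range}.
\end{proof}

We use three filters,
\[
f^W_j=v(j/\ell),\qquad f^{Z,\gamma}_j=q(j/\ell)\,j^{\gamma},\qquad f^S_j=\ell^{-M}\kappa(j/\ell)\,\pi^{(M)}_j ,
\]
where $f^{Z,\gamma}_j=0$ for $j\le2\ell$. All three have order $0$ when $|\gamma|\le C/\log n$. Let
\[
m=\Bigl\lfloor\frac{n-3N}{2\ell}\Bigr\rfloor,\qquad t_k=3N+2k\ell,\qquad\omega_j=(1+j/\ell)^{-1-M}.
\]
For $1\le k\le m$ and two trial values $\theta,\theta'$ of $d$, we define a wavelet coefficient, an instrument and a local scale by
\begin{equation}\label{eq:WZS}
\begin{gathered}
W_k=F_{t_k}(f^W,\theta),\qquad Z_k=F_{t_k}(f^{Z,\theta'-\theta},\theta'),\\
S_k^2=n^{-2R}+\sum_{j=0}^N\omega_j^2\,F_{t_{k-1}-j}(f^S,\theta')^2 .
\end{gathered}
\end{equation}
Both $Z_k$ and $S_k$ use only the observations up to time $t_{k-1}$. A superscript $\circ$ will always mean that $F$ is replaced by $F^\circ$.

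\section{Structure of the Wavelet Coefficients}\label{sec:structure}

Without stationarity or a variance, the wavelet coefficients have no spectral density. We describe instead the weight that they give to each innovation. Put
\[
\delta=d-\theta,\qquad\delta'=d-\theta',\qquad r(\delta)=|\delta|\log n+\frac1{\log n},\qquad b_j=a(1)\,q^{(M)}(j/\ell)\,j^{\delta},
\]
with $b_j=0$ for $j\le2\ell$. The kernels of the three statistics are
\[
w=g(f^W,\theta),\qquad\zeta=g(f^{Z,\theta'-\theta},\theta'),\qquad y=g(f^S,\theta').
\]

\begin{theorem}\label{theo:kernels}
Let $\Lambda>0$. For all $a\in\cA(\beta,L,M)$, $|\delta|,|\delta'|\le2\Lambda/\log n$ and $0\le j\le n$, the following bounds hold.
\begin{itemize}
\item[(a)] If $j<2\ell$, then $|w_j-a(1)v^{(M)}(j/\ell)|\le C\,r(\delta)$.
\item[(b)] If $j\ge2\ell$, then $|w_j-\delta b_j|\le C\,(\ell^{-\beta}+|\delta|/\log n)\,\omega_j$.
\item[(c)] $\zeta_j=0$ for $j\le2\ell$, and $|\zeta_j-b_j|\le C\,r(\delta')\,\omega_j$.
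\item[(d)] $|y_j-a_j\one\{j\le\ell\}|\le C\,\bigl(\ell^{-1}+|\delta'|/(1+j)\bigr)\,\omega_j$.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{sec:proof1}.

\begin{remark}
By (b) and (c), $W_k$ is approximately $(d-\theta)Z_k$ plus a combination of the innovations that arrive after $t_{k-1}$. The unknown filter contributes a bias of order $\ell^{-\beta}$. The errors are bounded lag by lag, by the envelope $\omega_j$ that also describes the tail of $b_j$. No choice of the $|\eps_t|$ can therefore inflate them relative to the local energy defined next.
\end{remark}

The local energy at time $t_k$ is
\[
V_k=n^{-2R}+\sum_{s=1}^{t_k}\omega_{t_k-s}^2\,\eps_s^2,\qquad 0\le k\le m .
\]
Part (d) will show that $S_k^2$ is comparable to $V_{k-1}$. The next result is all that we need to know about the evolution of the volatility.

\begin{proposition}\label{prop:growth}
One has $V_k\ge3^{-2-2M}V_{k-1}$. If (N-2) holds for $1\le s\le n$, then for every integer $h\ge1$ and every $u\ge2$,
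\[
\#\{h\le k\le m:\ V_k>uV_{k-h}\}\le Chm/\log u .
\]
\end{proposition}

\begin{proof}
The first claim follows from $\omega_{j+2\ell}\ge3^{-1-M}\omega_j$. Hence the numbers $\log(V_k/V_{k-h})+h(2+2M)\log3$ are non-negative. Since $|\log V_k|\le C\log n$, their sum telescopes to at most $Ch(\log n+m)\le Chm$. Markov's inequality concludes the proof.
\end{proof}

\section{Analysis of the memory parameter estimator based on the regression of the wavelet coefficients}\label{sec:estimator}

Let $\chi=\tanh$ and, with the notation \eqref{eq:WZS},
\[
\xi_k(\theta,\theta')=\chi(W_k/S_k)\,\chi(Z_k/S_k),\qquad T(\theta,\theta')=\frac1m\sum_{k=1}^m\xi_k(\theta,\theta').
\]
We look for a near zero of $T$ in the neighborhood of a pilot estimate.

To define the pilot, put $G=\lfloor\sqrt{n/N}\rfloor$ and consider the windows $J_i=(iN,(i+G)N]$, for $2\le i\le n/N-G$. Let $\varrho$ be the empirical $80\%$ quantile of the ratios
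\begin{equation}\label{eq:ratios}
\varrho_i=\frac{\ell^{2D-1}\sum_{t\in J_i}F_t(f^W,D)^2}{\sum_{t\in J_i}(\nabla^KX_t)^2},
\end{equation}
a ratio being set to $1$ if its denominator vanishes. The pilot $\tilde d_n$ is the projection of $\log\varrho/(2\log\ell)$ on $[1-D,D-1]$.

Given two constants $\Lambda$ and $\Lambda'$, let $\Theta$ and $\Theta'$ be the sets of points of $m^{-1/2}\mathbb Z$ and of $(\Lambda'\log n)^{-1}\mathbb Z$, respectively, that lie within $\Lambda/\log n$ of $\tilde d_n$. The estimator is
\begin{equation}\label{eq:dcheck}
\check d_n\in\operatorname*{arg\,min}_{\theta\in\Theta}\ \max_{\theta'\in\Theta'}|T(\theta,\theta')| .
\end{equation}

\begin{theorem}\label{theo:main}
Assume (W-1), (W-2) and \eqref{eq:range}. Let $\Lambda$ be large enough, and let $\Lambda'$ be large enough given $\Lambda$. Then, for all $|d|\le D-1$, all $a\in\cA(\beta,L,M)$, all innovations satisfying (N-1) and all $x\ge1$,
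\begin{equation}\label{eq:main}
\PP\Bigl(\bigl\{|\check d_n-d|>C\bigl(\ell^{-\beta}+x\sqrt{\ell/n}\,\bigr)\bigr\}\cap\Omega_n\Bigr)\le Ce^{-x^2}+Ce^{-c\log^2n}.
\end{equation}
The constants, including $\Lambda$ and $\Lambda'$, do not depend on the law of the innovations. The bound also holds conditionally on $|\eps_1|,\dots,|\eps_n|$.
\end{theorem}

Let $L_0$ be the smallest $L$ for which $\cA(\beta,L,M)$ contains the filter $a(z)=1$. Let $\mathcal M_n$ be the set of all models \eqref{eq:model} with $|d|\le D-1$, $a\in\cA(\beta,L,M)$, and innovations satisfying (N-1) and $\PP(\Omega_n^c)\le1/n$.

\begin{corollary}\label{cor:minimax}
Let $L>L_0$ and $\nu<\min(1,2\beta)/(1+2\beta)$, and let $M$ satisfy \eqref{eq:range}. With $\ell=\lceil n^{1/(1+2\beta)}\rceil$,
\[
c\,n^{-2\beta/(1+2\beta)}\le\inf_{d_n^*}\sup_{\mathcal M_n}\EE(d_n^*-d)^2\le\sup_{\mathcal M_n}\EE(\check d_n-d)^2\le C\,n^{-2\beta/(1+2\beta)},
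\]
where the infimum is over all estimators. The lower bound already holds for i.i.d.\ Gaussian innovations.
\end{corollary}

The upper bound follows by integrating \eqref{eq:main}, since $|\check d_n-d|\le2D$. The lower bound is Theorem~\ref{theo:lower}(a) below.

We now turn to confidence intervals. Define
\begin{gather*}
\hat I=m^{1/4}\bigl\{T(\check d_n-m^{-1/4},\check d_n)-T(\check d_n,\check d_n)\bigr\},\\
\hat d_n=\check d_n+\frac{T(\check d_n,\check d_n)}{\hat I},\qquad
\hat\sigma_n^2=\frac1{m\hat I^2}\sum_{k=1}^m\xi_k(\check d_n,\check d_n)^2,
\end{gather*}
replacing $\hat I$ by $1$ if it vanishes.

\begin{theorem}\label{theo:clt}
Consider any sequence of models satisfying the assumptions of Theorem~\ref{theo:main}, with $\PP(\Omega_n)\to1$, and suppose that $n\ell^{-1-2\beta}\to0$. There are variables $\sigma_n\in[0,C]$, which are functions of $a$ and $|\eps_1|,\dots,|\eps_n|$ given by \eqref{eq:sigma}, such that $\hat\sigma_n-\sigma_n\to0$ and
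\[
\EE\Bigl[e^{iu\sqrt m(\hat d_n-d)}\Bigm||\eps_1|,\dots,|\eps_n|\Bigr]-e^{-u^2\sigma_n^2/2}\to0\qquad(u\in\mathbb R)
\]
in probability. Consequently, for all $\sigma_*>0$ and $x>0$,
\[
\liminf_{n\to\infty}\PP\Bigl(|\hat d_n-d|\le x\max(\hat\sigma_n,\sigma_*)/\sqrt m\Bigr)\ge\PP\bigl(|\mathcal N(0,1)|\le x\bigr).
\]
If $1/\hat\sigma_n$ is bounded in probability, then $\sqrt m(\hat d_n-d)/\hat\sigma_n$ converges in law to $\mathcal N(0,1)$.
\end{theorem}

\begin{remark}
The sequence of models is arbitrary, so the coverage is uniform over $\mathcal M_n$. The floor $\sigma_*$ allows for the possibility that $\sigma_n\to0$, as when the innovations are isolated spikes and the regression is almost free of noise. We show in Section~\ref{sec:proof2} that the floor is not needed for stationary innovations with finite variance.
\end{remark}

\begin{remark}
Our assumptions have two real limitations. Condition (N-1) excludes leverage effects. Also, $\cA(\beta,L,M)$ restricts the differences of $a$, whereas the Gaussian theory uses the class $\mathcal H(\beta,L)$, defined by $|f^*(\lambda)-f^*(0)|\le Lf^*(0)|\lambda|^\beta$. Parts (b) and (c) of the next theorem show that restrictions of both kinds are necessary. In particular $M$ must grow linearly with $R$, as it does in \eqref{eq:range}. We have not optimized the constants, and we make no claim of efficiency at a given law.
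\end{remark}

\begin{theorem}\label{theo:lower}
Let $L>L_0$, and let $M\ge1$ be arbitrary.
\begin{itemize}
\item[(a)] For i.i.d.\ $\mathcal N(0,1)$ innovations, the minimax mean square error over $|d|\le D-1$ and $a\in\cA(\beta,L,M)$ is at least $c\,n^{-2\beta/(1+2\beta)}$.
\item[(b)] If (N-1) is replaced in the definition of $\mathcal M_n$ by the condition that $\{\eps_t\}$ is a stationary martingale difference sequence, then no estimator is uniformly consistent, even if $a=1$.
\item[(c)] If $R\ge M+\beta+4$, then no estimator is uniformly consistent over $\mathcal M_n$. For $\beta\le2$ this remains true under the further constraint $|a(e^{-i\lambda})|^2\in\mathcal H(\beta,L)$.
\end{itemize}
\end{theorem}

Finally, consider the log-regression estimator of Abry and Veitch (1998),
\[
d_n^{\mathrm{AV}}=\sum_{i=0}^p\mathsf w_i\log\hat s^2_{J+i}.
\]
Here $\mathsf w$ is a fixed non-zero vector of regression weights. The quantity $\hat s_j^2$ is the empirical second moment of the wavelet coefficients at scale $2^j$, computed as in Moulines, Roueff and Taqqu (2007). The wavelet $\psi\ne0$ is continuous, the scaling function $\phi$ has integral $1$, and both have compact support.

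\begin{proposition}\label{prop:AV}
Let $J=J(n)\to\infty$ with $2^J=o(n)$. There are models in $\mathcal M_n$, with $d=0$ and $a=1$, such that $\liminf_n\PP(|d_n^{\mathrm{AV}}|>1)>0$.
\end{proposition}

\section{Proof of Theorem~\ref{theo:kernels}}\label{sec:proof1}

Write $\pi^{(\delta)}=1+\delta\lambda^{(\delta)}$, where $\lambda^{(\delta)}_0=0$ and $\lambda^{(\delta)}_j=\Gamma(j+\delta)/(\Gamma(1+\delta)\,j!)$ for $j\ge1$. For $j>i$,
\[
\nabla^i\lambda^{(\delta)}_j=\frac{(\delta-1)\cdots(\delta-i)}{\Gamma(1+\delta)}\,\frac{\Gamma(j+\delta-i)}{j!}.
\]
By Stirling's formula, for $|\delta|\le1/2$ and $i\le M+1$,
\begin{equation}\label{eq:lambda}
\begin{gathered}
|\nabla^i\lambda_j^{(\delta)}|\le C(1+j)^{\delta-1-i},\\
\nabla^M\lambda_j^{(\delta)}=(-1)^MM!\,j^{\delta-1-M}\bigl(1+O(|\delta|+1/j)\bigr)\qquad(j>M).
\end{gathered}
\end{equation}
In the rest of this section $j\le n$, so that $j^\delta$ and $j^{\delta'}$ are bounded above and below for $j\ge1$. On this range $\lambda^{(\delta)}$ has order $-1$, and so has $\lambda^{(\delta)}\star a$ by Lemma~\ref{lem:conv}.

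Let $\bar a_j=\sum_{i>j}a_i$ for $j\ge0$, so that $a(z)=a(1)-(1-z)\bar a(z)$. With $\beta'=\min(\beta,1/2)$ we have $|\nabla^i\bar a_j|\le C(1+j)^{-\beta'-i}$ for $i\le M+1$. Suppose that $p\in\{1,\ell\}$ and that a filter $f$ satisfies
\begin{equation}\label{eq:fclass}
|\nabla^if_j|\le Cp\,(p+j)^{-1-i},\qquad i\le M+1 .
\end{equation}
Lemma~\ref{lem:conv} then gives
\begin{equation}\label{eq:BN}
|\nabla^M(a\star f)_j-a(1)\nabla^Mf_j|=|\nabla^{M+1}(\bar a\star f)_j|\le Cp\,(p+j)^{-1-M-\beta'/2}.
\end{equation}

\medskip\noindent\textbf{Proof of (a) and (c).}
Let $f$ satisfy \eqref{eq:fclass} with $p=\ell$. We have
\[
g(f,\theta)=\ell^M\nabla^M(a\star f)+\delta\,\ell^M\nabla^M\bigl((\lambda^{(\delta)}\star a)\star f\bigr).
\]
By Lemma~\ref{lem:conv} the second term is $O(|\delta|\,\omega_j\log n)$. Together with \eqref{eq:BN} this yields
\begin{equation}\label{eq:gapprox}
|g_j(f,\theta)-a(1)\ell^M\nabla^Mf_j|\le C\,r(\delta)\,\omega_j .
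\end{equation}
For $f=f^W$ we have $\ell^M\nabla^Mf_j=v^{(M)}(j/\ell)+O(1/\ell)$, which proves (a). For $f=f^{Z,\gamma}$ with $\gamma=\theta'-\theta=\delta-\delta'$, \eqref{eq:q} gives \eqref{eq:fclass} and
\[
\ell^M\nabla^Mf_j=q^{(M)}(j/\ell)\,j^\gamma+O\bigl((|\gamma|+1/\ell)\,\omega_j\bigr).
\]
Since $j^\gamma=j^\delta(1+O(|\delta'|\log n))$, the bound in (c) follows from \eqref{eq:gapprox} at $\theta'$. The kernel $\zeta$ vanishes for $j\le2\ell$ because $f^{Z,\gamma}$ does.

\medskip\noindent\textbf{Proof of (b).}
Let $u=\pi^{(\delta)}\star a=a+\delta\,\lambda^{(\delta)}\star a$. Apply \eqref{eq:BN} with $p=1$ and $f=\lambda^{(\delta)}$, and then \eqref{eq:lambda}. For $j\ge\ell$ we obtain
\[
\nabla^Mu_j=\delta\,a(1)(-1)^MM!\,j^{\delta-1-M}+O\bigl((\ell^{-\beta}+|\delta|/\log n)\,j^{-1-M}\bigr).
\]
For $j\ge2\ell$ we have $w_j=\ell^M\sum_{i=0}^\ell v(i/\ell)\nabla^Mu_{j-i}$. In this sum $(j-i)^\delta=j^\delta(1+O(|\delta|))$, and a Riemann sum approximation gives
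\[
\ell^M\sum_{i=0}^\ell v(i/\ell)\,(-1)^MM!\,(j-i)^{-1-M}=q^{(M)}(j/\ell)+O(\omega_j/\ell).
\]
This proves (b).

\medskip\noindent\textbf{Proof of (d).}
Now let $u=\pi^{(\delta')}\star a$. It has order $-1$ and satisfies $|u_j-a_j|\le C|\delta'|/(1+j)$, so that $\sum_{j\le n}|u_j|\le C$. Put $H=\ell^M\nabla^Mf^S$, so that $y=H\star u$. Since $\nabla^M\pi^{(M)}=1$, the filter $H-1$ is supported in $[\ell/2,\ell+M]$, where it is $O(1/\ell)$. Hence $y_j=u_j+O(1/\ell)$, which gives (d) for $j<2\ell$. For $j\ge2\ell$,
\[
|y_j|\le\sum_{i\le\ell}|\kappa(i/\ell)|\,\pi_i^{(M)}\,|\nabla^Mu_{j-i}|\le C\ell^Mj^{-1-M}\le C\omega_j/\ell .
\]
The proof is complete. \qed

\section{Proofs of Theorem~\ref{theo:main} and Theorem~\ref{theo:clt}}\label{sec:proof2}

Throughout this section we condition on $|\eps_1|,\dots,|\eps_n|$, and we suppose that these numbers satisfy (N-2) and (N-3). The symbols $\PP$ and $\EE$ refer to the conditional law, under which the signs may be taken independent and fair. The idealized statistics depend only on $\eps_1,\dots,\eps_n$. Earlier innovations enter only through Proposition~\ref{prop:local}, which is a deterministic statement on $\Omega_n$.

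We call an event \emph{negligible} if its probability is at most $Ce^{-c\log^2n}$. A union of polynomially many negligible events is negligible.

\subsection{The pilot estimator}

\begin{proposition}\label{prop:pilot}
On $\Omega_n$, outside a negligible event, $|\tilde d_n-d|\le C/\log n$.
\end{proposition}

\begin{proof}
Let $g^\circ$ and $c^\circ$ be the filters $\ell^{D-1/2}g(f^W,D)$ and $(c_j)$, restricted to the lags $j<N/2$. Summation by parts gives $|f^W(e^{i\lambda})|\le C_p\ell(1+\ell|\lambda|)^{-p}$ on $[-\pi,\pi]$ for every $p$. Since $\int v=1$, we also have $|f^W(e^{i\lambda})|\ge\ell/2$ for $|\lambda|\le c/\ell$. By Parseval's identity and the tail bound in Proposition~\ref{prop:local},
\[
\|g^\circ\|_2^2\asymp\ell^{2K-1}\int_{-\pi}^\pi|f^W(e^{i\lambda})|^2\,|\lambda|^{2(K-d)}\,d\lambda\asymp\ell^{2d}.
\]
Moreover $|c^\circ(e^{i\lambda})|\le C$ for all $\lambda$, and $|c^\circ(e^{i\lambda})|\ge c$ for $\pi/400\le|\lambda|\le\pi$.

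Let $e_i$ be the sum of the $\eps_s^2$ over the block $(iN,(i+1)N]$, and put $\cE_i=e_i+\dots+e_{i+G-2}$. Call the window $J_i$ \emph{regular} if
\[
\cE_i\ge n^{-2R}\quad\text{and}\quad\max(e_{i-1},e_{i+G-1})\le\cE_i/\log n .
\]
If $\cE_i<n^{-2R}$, block $i$ contains at least $N-n^\nu-1$ silent times. By (N-3) this happens for a proportion at most $1/10+o(1)$ of the windows. Next, among $G-1$ consecutive indices, let $i_1<\dots<i_p$ be those for which $\cE_i\ge n^{-2R}$ and $e_{i+G-1}>\cE_i/\log n$. Each $\cE_{i_h}$ contains the terms $e_{i_{h'}+G-1}$ with $h'<h$. The partial sums of these terms therefore start above $n^{-2R}/\log n$ and are multiplied by at least $1+1/\log n$ at each step. By (N-2), $p\le C\log^2n=o(G)$. The same argument in reverse order applies to $e_{i-1}$. So at least $89\%$ of the windows are regular.

Fix a regular window. Let $\eps'$ be the restriction of $\eps$ to the blocks $i,\dots,i+G-2$, and $\eps''$ its restriction to the blocks $i-1$ and $i+G-1$. On $J_i$ we have $g^\circ\star\eps=g^\circ\star\eps'+g^\circ\star\eps''$, and $g^\circ\star\eps'$ is supported in $J_i$. The same holds for $c^\circ$. We use three facts.

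First, $\EE\|g^\circ\star\eps'\|_2^2=\|g^\circ\|_2^2\,\cE_i$. By Lemma~\ref{lem:signs}, $\|g^\circ\star\eps'\|_2^2$ is at least a tenth of its mean with probability at least $0.27$. It is at most $200$ times its mean with probability at least $0.995$.

Second, $\|c^\circ\star\eps'\|_2^2\le C\cE_i$. The expected share of the energy of $\eps'$ in the frequency band $|\lambda|<\pi/400$ is $1/400$. With probability at least $0.995$ this share is at most one half, and then $\|c^\circ\star\eps'\|_2^2\ge c\,\cE_i$.

Third, with probability $1-o(1)$, Markov's inequality gives
\[
\ell^{-2d}\|g^\circ\star\eps''\|_2^2+\|c^\circ\star\eps''\|_2^2\le\cE_i/\sqrt{\log n}.
\]

We now return to the observed statistics. Note that $\nabla^KX_t=\ell^{-M}F_t(1,D)$. By Proposition~\ref{prop:local}, on $\Omega_n$, idealizing changes the square roots of the numerator and of the denominator in \eqref{eq:ratios} by at most $Cn^{-R-D-1/2}$. This is $o(\min(1,\ell^d)\sqrt{\cE_i})$. Hence, on $\Omega_n$, we have $\varrho_i\ge c\ell^{2d}$ on an event of probability at least $0.26$, and $\varrho_i\le C\ell^{2d}$ on an event of probability at least $0.98$.

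These events depend only on the blocks $i-1,\dots,i+G-1$, and there are about $G^2$ windows. By Lemma~\ref{lem:dep}, except with probability $2e^{-cG}$, more than $21\%$ of all the ratios are at least $c\ell^{2d}$ and more than $81\%$ are at most $C\ell^{2d}$. Then $c\ell^{2d}\le\varrho\le C\ell^{2d}$. Since $\log\ell\ge\nu\log n$ and $G\ge cn^{\nu/4}$, the result follows.
\end{proof}

\subsection{Expansion of the estimating function}

In this subsection $\theta$ and $\theta'$ are deterministic, with $|\delta|,|\delta'|\le2\Lambda/\log n$. Constants may depend on $\Lambda$ but not on $\Lambda'$. By (N-2) and \eqref{eq:range},
\begin{equation}\label{eq:far}
\text{the lags $t_k-s\ge N/4$ contribute at most $n^{-2R}$ to $V_k$.}
\end{equation}
Let $a^\ell$ and $\tilde a^\ell$ be the restrictions of $a$ and $\tilde a$ to the lags $j\le\ell$, and put
\[
\bar S_k^2=n^{-2R}+\sum_{j=0}^N\omega_j^2\,(a^\ell\star\eps)^2_{t_{k-1}-j}.
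\]

\begin{lemma}\label{lem:scale}
One has $cV_{k-1}\le\bar S_k^2\le CV_{k-1}$ and $\EE(S_k^\circ-\bar S_k)^2\le CV_{k-1}/\log^2n$. Outside a negligible event,
\begin{equation}\label{eq:scale}
cV_{k-1}\le(S_k^\circ)^2\le CV_{k-1}\qquad\text{for all }1\le k\le m .
\end{equation}
\end{lemma}

\begin{proof}
Write $\|x\|_{(p)}^2=\sum_{j=0}^p\omega_j^2x_{t_{k-1}-j}^2$. If a filter $f$ is supported in $[0,p']$ with $p'\le2\ell$, then
\[
\|f\star x\|_{(p)}\le3^{1+M}\|f\|_1\,\|x\|_{(p+p')}.
\]
This gives the upper bound on $\bar S_k$. The filter $1-\tilde a^\ell\star a^\ell$ is supported in $(\ell,2\ell]$, and the sum of its absolute values is $O(\ell^{-\beta})$. Hence
\[
\|\eps\|_{(N-\ell)}\le C\|a^\ell\star\eps\|_{(N)}+C\ell^{-\beta}\sqrt{V_{k-1}}.
\]
By \eqref{eq:far}, $V_{k-1}\le2n^{-2R}+\|\eps\|_{(N-\ell)}^2$, and the lower bound follows.

Let $h_j=y_j\one\{j<N/2\}-a_j^\ell$. Then $|S_k^\circ-\bar S_k|\le\|h\star\eps\|_{(N)}$. We claim that, for all $p\ge0$,
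\[
\sum_{j\le p}h_j^2\,\omega_{p-j}^2\le C(\ell^{-1}+\delta'^2)\,\omega_p^2 .
\]
For the terms with $j\le\max(p/2,2\ell)$, use $\omega_{p-j}\le C\omega_p$ and the bound $\sum h_j^2\le C(\ell^{-1}+\delta'^2)$ given by Theorem~\ref{theo:kernels}(d). For the other terms, use $|h_j|\le C\omega_p/\ell$ and $\sum\omega_j^2\le C\ell$. The claim implies $\EE\|h\star\eps\|_{(N)}^2\le CV_{k-1}/\log^2n$. The tail bound in Lemma~\ref{lem:signs} now gives \eqref{eq:scale}.
\end{proof}

Let $\cF_k$ be generated by $\eps_1,\dots,\eps_{t_k}$. Split $W_k^\circ=E_k+P_k$, where $E_k$ collects the lags $j<2\ell$, and put
\[
B_k=\sum_{j<N/2}b_j\,\eps_{t_k-j}.
\]
The variables $P_k$, $B_k$, $Z_k^\circ$ and $S_k^\circ$ are $\cF_{k-1}$-measurable, while $E_k$ is symmetric and independent of $\cF_{k-1}$. Define
\begin{gather*}
U(\theta,\theta')=\frac1m\sum_{k=1}^m\bigl(\xi_k^\circ-\EE[\xi_k^\circ\mid\cF_{k-1}]\bigr),\qquad I(\theta,\theta')=\frac1m\sum_{k=1}^m\iota_k,\\
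\iota_k=\EE\bigl[\chi'(E_k/S_k^\circ)\bigm|\cF_{k-1}\bigr]\,\frac{B_k}{S_k^\circ}\,\chi\Bigl(\frac{B_k}{S_k^\circ}\Bigr)\ge0 .
\end{gather*}
Since $|\xi_k^\circ|\le1$, the Azuma--Hoeffding inequality gives
\begin{equation}\label{eq:azuma}
\PP\bigl(\sqrt m\,|U(\theta,\theta')|>x\bigr)\le2e^{-x^2/2}.
\end{equation}
All the idealized variables with index $k$ depend only on the innovations in $(t_k-2N,t_k]$. They are therefore independent along each residue class of $k$ modulo $\rho=\lceil N/\ell\rceil$. Note that $m/\rho\ge cn^{\nu/2}$.

\begin{proposition}\label{prop:expansion}
Outside a negligible event, $c\le I(\theta,\theta')\le C$ and, on $\Omega_n$,
\begin{equation}\label{eq:expansion}
\bigl|T(\theta,\theta')-U(\theta,\theta')-\delta\,I(\theta,\theta')\bigr|\le C\bigl(\ell^{-\beta}+|\delta|\,r(\delta')+n^{-1}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We have $S_k,S_k^\circ\ge n^{-R}$, and the functions $\chi'(x)$ and $x\chi'(x)$ are bounded. So Proposition~\ref{prop:local} gives $|\xi_k-\xi_k^\circ|\le C/n$ on $\Omega_n$.

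Let $\chi_k(x)=\EE[\chi(x+E_k/S_k^\circ)\mid\cF_{k-1}]$. This function is odd because $E_k$ is symmetric, and its first two derivatives are bounded by $1$. Therefore
\begin{align*}
\EE[\xi_k^\circ\mid\cF_{k-1}]&=\chi_k(P_k/S_k^\circ)\,\chi(Z_k^\circ/S_k^\circ)\\
&=\delta\,\iota_k+O\Bigl(\frac{|P_k-\delta B_k|}{S_k^\circ}+|\delta|\,\frac{|B_k|\,|Z_k^\circ-B_k|}{(S_k^\circ)^2}+\delta^2\frac{B_k^2}{(S_k^\circ)^2}\Bigr).
\end{align*}
Consider any variables of the form $Y_k=\sum_{2\ell\le j<N/2}h_j\eps_{t_k-j}$ with $|h_j|\le\omega_j$. Then $\EE Y_k^2\le V_{k-1}$. By Lemmas~\ref{lem:signs} and~\ref{lem:dep},
\[
\PP\Bigl(\frac1m\sum_{k=1}^m\frac{Y_k^2}{V_{k-1}}>4\Bigr)\le e^{-m/(2\rho)} .
\]
By \eqref{eq:q} and Theorem~\ref{theo:kernels}, this applies, up to a constant factor, to
\[
B_k,\qquad\frac{P_k-\delta B_k}{\ell^{-\beta}+|\delta|/\log n}\qquad\text{and}\qquad\frac{Z_k^\circ-B_k}{r(\delta')}.
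\]
With \eqref{eq:scale} and the Cauchy--Schwarz inequality, we obtain \eqref{eq:expansion} and $I\le C$.

It remains to bound $I$ from below. Say that an index $k>k_0$ is \emph{good} if $V_k\le C_1V_{k-k_0}$ and the interval $(t_{k-k_0-1},t_{k-k_0}]$ contains an $s$ with $|\eps_s|\ge n^{-R}$. An interval without such an $s$ contains at least $\ell$ silent times. By (N-3) there are at most $n/(10\ell)\sim m/5$ such intervals. By Proposition~\ref{prop:growth}, if $C_1$ is a large enough constant, at least $m/2$ indices are good.

Let $k$ be good. Then $V_{k-k_0}$, $V_{k-1}$ and $V_k$ are comparable. By \eqref{eq:q}, $|b_j|\ge c\,\omega_{j-2k_0\ell}$ for $2k_0\ell\le j\le n$. Hence $\EE B_k^2\ge cn^{-2R}$, and by \eqref{eq:far} also $\EE B_k^2\ge c(V_{k-k_0}-2n^{-2R})$. Together these give $\EE B_k^2\ge cV_{k-1}$. On the other hand, Theorem~\ref{theo:kernels}(a) gives $\EE E_k^2\le CV_k\le CV_{k-1}$. When \eqref{eq:scale} holds, Chebyshev's inequality then shows that $\EE[\chi'(E_k/S_k^\circ)\mid\cF_{k-1}]\ge c$, and so
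\[
\iota_k\ge c\,\one\{B_k^2\ge\EE B_k^2/10\}.
\]
Each of these indicators has mean at least $0.27$ by Lemma~\ref{lem:signs}. By Lemma~\ref{lem:dep} their sum over the good indices exceeds $m/10$, except with probability $e^{-cm/\rho}$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

By Proposition~\ref{prop:pilot} we may choose $\Lambda\ge2$ so that $|\tilde d_n-d|\le\Lambda/(2\log n)$ on $\Omega_n$, outside a negligible event. Take $\Lambda'\ge1$. Let $\Theta_0$ and $\Theta_0'$ be the deterministic sets of points of the two grids within $2\Lambda/\log n$ of $d$, and let $\theta_0$ and $\theta_0'$ be their points nearest to $d$. Then $\theta_0\in\Theta\subset\Theta_0$ and $\theta_0'\in\Theta'\subset\Theta_0'$. The cardinality of $\Theta_0'$ is bounded.

Outside a negligible event, Proposition~\ref{prop:expansion} holds for all pairs in $\Theta_0\times\Theta_0'$. In particular,
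\[
\max_{\theta'\in\Theta_0'}|T(\theta_0,\theta')|\le\max_{\theta'\in\Theta_0'}|U(\theta_0,\theta')|+C(\ell^{-\beta}+m^{-1/2}).
\]
We have $r(d-\theta_0')\le1/\Lambda'+1/\log n$. If $\Lambda'$ is large enough, there is thus a constant $c_1>0$ such that, for all $\theta\in\Theta_0$,
\[
|T(\theta,\theta_0')|\ge2c_1|\theta-d|-|U(\theta,\theta_0')|-C(\ell^{-\beta}+n^{-1}).
\]
Now apply \eqref{eq:azuma}. Except with probability
\[
Ce^{-x^2}+C\sum_{i\ge0}e^{-(2x+c_1i)^2/2}\le Ce^{-x^2},
\]
we have $|U(\theta_0,\theta')|\le2x/\sqrt m$ for all $\theta'\in\Theta_0'$, and $|U(\theta,\theta_0')|\le2x/\sqrt m+c_1|\theta-d|$ for all $\theta\in\Theta_0$. By \eqref{eq:dcheck}, $|T(\check d_n,\theta_0')|\le\max_{\theta'\in\Theta_0'}|T(\theta_0,\theta')|$. It follows that
\[
c_1|\check d_n-d|\le C(\ell^{-\beta}+x/\sqrt m).
\]
Since $m\sim n/(2\ell)$, this proves \eqref{eq:main}. \qed

\subsection{Proof of Theorem~\ref{theo:clt}}

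Put
\[
\bar E_k=a(1)\sum_{j<\ell}v^{(M)}(j/\ell)\,\eps_{t_k-j},\qquad\bar B_k=a(1)\sum_{j<N/2}q^{(M)}(j/\ell)\,\eps_{t_k-j},
\]
and $\bar\xi_k=\chi(\bar E_k/\bar S_k)\,\chi(\bar B_k/\bar S_k)$. The $\bar\xi_k$ are bounded martingale differences. Define $\bar\iota_k$ like $\iota_k$, with $\bar E_k$, $\bar B_k$, $\bar S_k$ in place of $E_k$, $B_k$, $S_k^\circ$. Set
\begin{equation}\label{eq:sigma}
\tau_n^2=\frac1m\sum_{k=1}^m\EE\bar\xi_k^2,\qquad\bar I_n=\frac1m\sum_{k=1}^m\EE\bar\iota_k,\qquad\sigma_n=\frac{\tau_n}{\bar I_n}.
\end{equation}
All the limits below are uniform in the absolute values on which we have conditioned.

Let $\theta$ and $\theta'$ be deterministic and within $2m^{-1/4}$ of $d$. Let $k$ be uniform on $\{1,\dots,m\}$ and independent of the signs. By Proposition~\ref{prop:growth}, $V_k/V_{k-1}$ is bounded in probability. By Theorem~\ref{theo:kernels} and Lemma~\ref{lem:scale}, each of
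\[
E_k-\bar E_k,\qquad P_k,\qquad Z_k^\circ-\bar B_k,\qquad B_k-\bar B_k,\qquad S_k^\circ-\bar S_k
\]
is then $o_P(\sqrt{V_{k-1}})$. Hence $\xi_k^\circ-\bar\xi_k$ and $\iota_k-\bar\iota_k$ tend to zero in probability. The first difference is bounded. When \eqref{eq:scale} holds, the second is at most $C(|B_k|+|\bar B_k|)/\sqrt{V_{k-1}}$ in absolute value, which is bounded in $L^2$. Moreover the averages of $\bar\xi_k^2$ and of $\bar\iota_k$ over $k$ have variance $O(\rho/m)$. Using also the orthogonality of martingale differences, we obtain
\begin{equation}\label{eq:limits}
\begin{gathered}
\sqrt m\,U(\theta,\theta')=\frac1{\sqrt m}\sum_{k=1}^m\bar\xi_k+o_P(1),\qquad I(\theta,\theta')=\bar I_n+o_P(1),\\
\frac1m\sum_{k=1}^m(\xi_k^\circ)^2=\tau_n^2+o_P(1).
\end{gathered}
\end{equation}
By Proposition~\ref{prop:expansion}, $c\le\bar I_n\le C$, so $\sigma_n\le C$.

By assumption $\ell^{-\beta}=o(m^{-1/2})$. By Theorem~\ref{theo:main}, with probability arbitrarily close to one, $\check d_n$ lies in a deterministic set of grid points of bounded cardinality, within $O(m^{-1/2})$ of $d$. We may therefore use \eqref{eq:expansion} and \eqref{eq:limits} at the pairs $(\check d_n,\check d_n)$ and $(\check d_n-m^{-1/4},\check d_n)$. This gives $\hat I=\bar I_n+o_P(1)$, then $\hat\sigma_n=\sigma_n+o_P(1)$, and finally
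\[
\sqrt m\,(\hat d_n-d)=\frac1{\bar I_n\sqrt m}\sum_{k=1}^m\bar\xi_k+o_P(1).
\]
The average of the conditional variances $\EE[\bar\xi_k^2\mid\cF_{k-1}]$ has mean $\tau_n^2$ and variance $O(\rho/m)$. The martingale central limit theorem (Hall and Heyde, 1980, Corollary~3.1) applies along every subsequence on which $\tau_n$ and $\bar I_n$ converge. All the assertions of the theorem follow. \qed

\begin{remark}
Let $\{\eps_t\}$ be a fixed stationary sequence with finite variance, almost surely not identically zero. By the ergodic theorem, $\EE\bar E_k^2/\ell$, $\EE\bar B_k^2/\ell$ and $V_{k-1}/\ell$ converge in $L^1$, uniformly in $k$, to positive multiples of the same positive random variable. Given the absolute values, $\bar E_k$ and $\bar B_k$ are independent. Lemma~\ref{lem:signs} then shows that $\tau_n\ge c$, hence $\sigma_n\ge c$, with probability tending to one.
\end{remark}

\section{Proofs of Theorem~\ref{theo:lower} and Proposition~\ref{prop:AV}}\label{sec:proof3}

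\noindent\textbf{Proof of Theorem~\ref{theo:lower}(a).}
We adapt the two-point argument of Giraitis, Robinson and Samarov (1997) to our class of filters. Let $\ell=n^{1/(1+2\beta)}$, $r=1-1/\ell$ and $\delta=c_2\ell^{-\beta}$. Under the first hypothesis $d=0$ and $X=\eps$. Under the second, $d=-\delta$, $a(z)=(1-rz)^{-\delta}$, and $X$ is stationary. The coefficients of $a-1$ and $\tilde a-1$ are $\pm\delta\,r^j\lambda_j^{(\pm\delta)}$. By \eqref{eq:lambda} and the Leibniz rule, their $i$-th differences are at most
\[
C\delta\,e^{-j/(2\ell)}(1+j)^{\delta-1-i}\le Cc_2(1+j)^{-1-\beta-i}.
\]
So $a\in\cA(\beta,L,M)$ if $c_2$ is small enough.

Under the second hypothesis the spectral density is $\varphi/(2\pi)$, where $\varphi(\lambda)=|(1-e^{i\lambda})/(1-re^{i\lambda})|^{2\delta}$. We have $\varphi\le C$ and
\[
|\log\varphi(\lambda)|\le C\delta\bigl\{\log(1+(\ell\lambda)^{-2})+1/\ell\bigr\}.
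\]
Let $\Sigma$ be the covariance matrix of the sample. Prediction from a finite past is no better than prediction from the infinite past, so Kolmogorov's formula gives $\log\det\Sigma\ge\frac n{2\pi}\int\log\varphi$. The Kullback--Leibler divergence from $\mathcal N(0,I_n)$ is therefore
\[
\tfrac12(\operatorname{Tr}\Sigma-n-\log\det\Sigma)\le\frac n{4\pi}\int_{-\pi}^\pi(\varphi-1-\log\varphi)\le\frac{Cn\delta^2}\ell=Cc_2^2 .
\]
Le Cam's two-point bound shows that the maximal risk is at least $c\delta^2$.

\medskip\noindent\textbf{Proof of Theorem~\ref{theo:lower}(b).}
Let $Y$ be the stationary Gaussian series with $d=1/4$ and $a=1$. Let $\{\eta_t\}$ be i.i.d.\ Bernoulli variables with mean $n^{-2}$, independent of $Y$. Then $\eps_t=Y_t(1-n^2\eta_t)$ is a stationary martingale difference sequence. Its pre-sample values violate (N-2) with probability at most
\[
n^{-2}\sum_{s\le0}\PP\bigl(|Y_0|>(1+|s|/n)^2\bigr),
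\]
which is at most $1/(2n)$ if the variance of $Y$ is a small enough constant. The same bound holds in the sample, with room for the negligible probability that (N-3) fails. (For the latter, use that $Y_t$ has a bounded conditional density given its past.) The series $X=\eps$ has $d=0$. It coincides with $Y$ on $\{1,\dots,n\}$ with probability at least $1-1/n$, so no estimator can be consistent under both models.

\medskip\noindent\textbf{Proof of Theorem~\ref{theo:lower}(c).}
Take $\eps_0=n^R$, $\eps_s=0$ for $s<0$, and $\eps_s=\pm n^{-R}$ with fair signs for $s\ge1$. For $x\in[-n,n]^n$, let $a(z)=1+n^{-R}\sum_{j=1}^nx_jz^j$. The differences of $a-1$ of order at most $M$ are bounded by $2^Mn^{1-R}$ and vanish beyond lag $n+M$. The geometric series gives $|\tilde a_j|\le2(n^{2-R})^{\lceil j/n\rceil}$ for $j\ge1$. Since $R\ge M+\beta+4$, we have $a\in\cA(\beta,L,M)$ for large $n$. The second derivative of $|a(e^{-i\lambda})|^2$ is $O(n^{4-R})=o(1)$, so this even function also lies in $\mathcal H(\beta,L)$ when $\beta\le2$. For $1\le t\le n$,
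\[
(a\star\eps)_t=x_t+\eps_t+n^{-R}\sum_{j<t}x_j\eps_{t-j}.
\]
Draw $x'$ from $\mathcal N(0,I_n)$ and put $x'_0=0$. Under the first hypothesis, $d=0$, $x=x'$ and $X=a\star\eps$. Under the second, $d=1$, $x_j=x'_j-x'_{j-1}$, $X_0=0$ and $\nabla X=a\star\eps$. In both cases $x\in[-n,n]^n$ with probability tending to one.

In both cases, given the signs, the sample equals $(I_n+A)x'+\mu$, where the entries of $A$ and $\mu$ are $O(n^{1-R})$. The Frobenius norm of $A$ and the Euclidean norm of $\mu$ tend to zero. So both mixtures approach $\mathcal N(0,I_n)$ in total variation, and no estimator separates $d=0$ from $d=1$. \qed

\medskip\noindent\textbf{Proof of Proposition~\ref{prop:AV}.}
After dropping the leading zero weights we may suppose that $\mathsf w_0\ne0$. For a finitely supported signed measure $\mu$, put
\[
Q_i(\mu)=\sum_{k\in\mathbb Z}\Bigl(\int\psi(2^{-i}x-k)\,\mu(dx)\Bigr)^2,\qquad0\le i\le p .
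\]
An interval $[0,u]$ contains the supports of at least $u-C$ integer translates of $\psi$, and these are linearly independent. At most $u(1-2^{-p})+C$ of the functions $\psi(2^{-i}x-k)$ with $1\le i\le p$ are non-zero on it. Taking $u$ large, we find $\mu_0$ with $Q_0(\mu_0)>0$ and $Q_i(\mu_0)=0$ for $i\ge1$. Add a large multiple of $\mu_0$ to a measure for which all the $Q_i$ are positive. This produces $\mu$ such that all $Q_i(\mu)>0$ and $|\sum_i\mathsf w_i\log Q_i(\mu)|>1$.

Let $s_n$ be the multiple of $2^{J+p}$ nearest to $n/2$. For each atom $x$ of $\mu$, put $|\eps_s|=|\mu\{x\}|$ at $s=s_n+\lfloor2^Jx\rfloor$. Put $|\eps_s|=n^{-R}$ elsewhere, and take $X=\eps$. With a fixed positive probability the signs at the atoms are those of $\mu$. The wavelet coefficient with indices $(j,k)$ gives $\eps_s$ the weight
\[
2^{-j/2}\int\phi(t-s)\,\psi(2^{-j}t-k)\,dt=2^{-j/2}\bigl\{\psi(2^{-j}s-k)+o(1)\bigr\}.
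\]
The small innovations alone would give $n\hat s_j^2=O(n^{1-2R}2^j)=o(1)$. Hence, when the signs are those of $\mu$, we have $n\hat s^2_{J+i}\to Q_i(\mu)$ for each $i$. Regression weights sum to zero, so the result follows. \qed

\appendix

\section{Convolution of smooth filters}

\begin{lemma}\label{lem:conv}
Let $\alpha,\gamma\in\mathbb R$, $p\ge1$, $i_0\in\mathbb N$ and $n\le\infty$. Let $h$ and $f$ be filters such that
\[
|\nabla^ih_j|\le(1+j)^{\alpha-i},\qquad|\nabla^if_j|\le(p+j)^{\gamma-i}\qquad(0\le i\le i_0,\ 0\le j\le n).
\]
Then, for the same $i$ and $j$, and with $C$ depending only on $\alpha$, $\gamma$ and $i_0$,
\[
|\nabla^i(h\star f)_j|\le C(p+j)^{-i}\Bigl\{(p+j)^\gamma\sum_{s=0}^j(1+s)^\alpha+(p+j)^\alpha\sum_{s=0}^j(p+s)^\gamma\Bigr\}.
\]
\end{lemma}

\begin{proof}
If $j\le p+8i_0$, then $p+s$ is comparable to $p+j$ for $0\le s\le j$, and it suffices to write $\nabla^i(h\star f)=h\star\nabla^if$. Otherwise $p+j$ is comparable to $j$. For this $j$, split $h=h'+h''$ with $h'_s=\kappa(2s/j)h_s$. The filter $h'$ vanishes for $s\ge j/2$, and $h''$ vanishes for $s\le j/4$. By the Leibniz rule, $|\nabla^ih''_s|\le Cj^{\alpha-i}$ for $s\le j$. The two terms of
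\[
\nabla^i(h\star f)_j=(h'\star\nabla^if)_j+(\nabla^ih''\star f)_j
\]
give the two terms of the bound.
\end{proof}

\section{Some inequalities for random signs}

\begin{lemma}\label{lem:signs}
Let $Y=\sum_is_ix_i$, where the $x_i$ are finitely many vectors of a Hilbert space and the $s_i$ are independent fair signs. Suppose that $0<\sigma^2=\EE\|Y\|^2$. Then
\[
\PP(\|Y\|>u)\le2e^{-u^2/(2\sigma^2)},\qquad\PP(\|Y\|^2\ge\sigma^2/10)\ge0.27 .
\]
If $Y$ is real, then $\EE e^{Y^2/(4\sigma^2)}\le\sqrt2$.
\end{lemma}

\begin{proof}
The first bound is Theorem~3.5 of Pinelis (1994). The second is the Paley--Zygmund inequality, since $\EE\|Y\|^4\le3\sigma^4$. For the third, integrate $\EE e^{uY}\le e^{u^2\sigma^2/2}$ against the law $\mathcal N(0,1/(2\sigma^2))$ of $u$.
\end{proof}

\begin{lemma}\label{lem:dep}
Suppose that the variables $Y_1,\dots,Y_p$ can be split into $\rho$ groups, each consisting of independent variables. If $\EE e^{Y_k}\le\sqrt2$ for all $k$, then $\PP(\sum_kY_k>p)\le e^{-p/(2\rho)}$. If $0\le Y_k\le1$ for all $k$, then, for $u>0$,
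\[
\PP\Bigl(\sum_k(Y_k-\EE Y_k)<-up\Bigr)\le e^{-2u^2p/\rho}.
\]
\end{lemma}

\begin{proof}
H\"older's inequality across the groups gives $\EE\exp(\sum_kY_k/\rho)\le\prod_k(\EE e^{Y_k})^{1/\rho}$. The first claim follows from Markov's inequality. For the second, apply the same bound to $-4u(Y_k-\EE Y_k)$ and use Hoeffding's lemma.
\end{proof}

\end{document}
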